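\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Centers and degrees]{Centers and Degrees of Quantized Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study algebras whose generators $q$-commute up to terms of lower order. At a root of unity such an algebra is shown to be finite over its center, with center and degree governed by its quasipolynomial algebra, unless one of an explicit list of Laurent monomials is central. A family over $\C[q,q^{-1}]$ is finite over its center at almost all roots of unity or at almost none, and the center for generic $q$ decides which. The elliptic algebras $Q_{n,k}(E,\tau)$ of Feigin and Odesskii are treated by the same method. Their center is determined for very general parameters. On a very general curve they are proved to be finite over the center whenever $n\tau$ has finite order at least $4$.
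\end{abstract}
\maketitle

\section{introduction}

Most of the algebras that have been proposed as quantized affine spaces are given by relations
\begin{equation}\label{rel}
x_ix_j=q^{h_{ij}}x_jx_i+p_{ij},
\end{equation}
where $p_{ij}$ is of lower order than $x_ix_j$. The smallest interesting example is
\begin{equation}\label{weyl}
xy-qyx=1.
\end{equation}
Over $\C$ this algebra is a finite module over its center at every root of unity $q\neq1$, but at $q=1$ it has no finite dimensional representation.

The theory of De Concini, Kac and Procesi (\cite{dkp}, \cite{dp}) attaches to such an algebra a degree and a Poisson variety, and relates representations to symplectic leaves. It rests on the assumption that the powers $x_i^m$ are central at an $m$th root of unity. Jakobsen and Zhang \cite{jz} carried out this program for the quantized Heisenberg space $F_q(N)$, checking the assumption by computation. Large centers have likewise been constructed family by family, from quantized enveloping algebras \cite{dk} to quantum symmetric pairs \cite{sz}. The general results known to us, due to Panov \cite{pa}, Haynal \cite{hl}, and Leroy and Matczuk \cite{lm}, concern iterated Ore extensions by $q$-skew derivations. Related questions were studied by Etingof \cite{et} for deformations of commutative domains, and by Rains \cite{ra} for surfaces.

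This article removes the assumption. We show that the center of the quasipolynomial algebra lifts unless a Laurent monomial $x^\beta x_i^{-1}x_j^{-1}$ of negative degree is central. No Ore presentation or torus action is needed, and the characteristic is arbitrary. There are only finitely many such monomials, and they do not depend on the root of unity. This leads to an exact description of the families (\ref{rel}) that are finite over their centers at almost all roots of unity. They are those whose generic division algebra has a center of transcendence degree $n-\rank(h_{ij})$.

The method also reaches the elliptic algebras $Q_{n,k}(E,\tau)$ of Feigin and Odesskii \cite{of}. They are expected to be finite over the center when $\tau$ has finite order. For generic $\tau$ the center is expected to be a polynomial ring in $\gcd(n,k+1)$ variables (cf.\ \cite{of}, \cite{od}). Finiteness for $k=1$ is due to Tate and Van den Bergh \cite{tv}. For general $k$ we know of no proof of either statement, and the computation of the Hilbert series by Chirvasitu, Kanda and Smith \cite{cks1} excludes the points of finite order. We prove both statements for all $k$, with two limitations: the curve must be very general, and in the first statement $n\tau$ must have order at least $4$.

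Section~\ref{2} fixes the class of algebras and defines resonances. In Section~\ref{3} the obstruction to lifting the center is expressed as a bracket, following a construction of Hayashi \cite{ha}, and its poles are bounded. That bound is the main new point. It is applied to roots of unity in Section~\ref{4} and to generic parameters in Section~\ref{5}. Section~\ref{6} is devoted to the elliptic algebras.

\section{quantized spaces and their resonances}
\label{2}

Let $\K$ be an algebraically closed field. Let $T$ be the quantum torus generated by $x_1^{\pm1},\dots,x_n^{\pm1}$ with relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ii}=q_{ij}q_{ji}=1$. For $s\in\Z^n$ put $x^s=x_1^{s_1}\cdots x_n^{s_n}$. Then $x^sx^{s'}=\chi(s,s')x^{s'}x^s$ for an alternating bicharacter $\chi$. The central monomials are those with exponent in
\begin{equation}
\Gamma=\{\gamma\in\Z^n\mid\chi(\gamma,\cdot)=1\}.
\end{equation}
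We speak of the {\em torsion case} if all $q_{ij}$ are roots of unity. Then $\Gamma\supset N\Z^n$ for some $N$ invertible in $\K$. Hence every additive map $\Gamma\to\K$ comes from a unique linear form on $\K^n$.

Let $S$ be the set of lattice points in an $n$-dimensional rational polyhedral cone. Let $\s V$ be the set of primitive integral linear forms $v$, non-negative on $S$, that define its facets. For $v\in\s V$ the set $S\cap\ker v$ generates the lattice $\ker v$, and $S$ contains a point with $v=1$. The span $R$ of the $x^s$, $s\in S$, is called a {\em quasipolynomial algebra}. Its center $Z$ is spanned by the $x^\gamma$ with $\gamma\in\Gamma\cap S$. The main example is $S=\N^n$. Other cones allow for invertible generators and for toric degenerations.

The {\em degree} of a domain that is finite over its center is the square root of its rank over the center. For a finitely generated algebra it is the largest dimension of an irreducible representation. In the torsion case $R$ is finite over $Z$, of degree $[\Z^n:\Gamma]^{1/2}$.

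Grade $R$ by an additive map $\deg:\Z^n\to\Z$ which is non-negative on $S$.

\begin{Def}
A quantized space is an algebra $A$ with an exhaustive filtration $A_0\subset A_1\subset\cdots$ such that $\gr A=R$.
\end{Def}

Such an algebra is a Noetherian domain, and we write $D$ for its division algebra. Choose elements $b_s\in A$ with symbols $x^s$. Choose also a set $\Sigma$ of vectors of negative degree, closed under addition, such that
\begin{equation}\label{sigma}
b_sb_{s'}\in\K^*b_{s+s'}+\sum_{u\in\Sigma}\K b_{s+s'+u}\qquad(s,s'\in S).
\end{equation}
Here $b_w=0$ for $w\notin S$. One may always take all vectors of negative degree.

We say that $A$ is of {\em polynomial type} if $S=\N^n$ and $\deg e_i>0$ for all $i$. This means that $A$ has relations $x_ix_j=q_{ij}x_jx_i+p_{ij}$ with $\deg p_{ij}<\deg x_ix_j$, and that the ordered monomials form a basis. Taking these as the $b_s$, one may let $\Sigma$ be generated by the vectors $\beta-e_i-e_j$ for which $x^\beta$ occurs in $p_{ij}$. The iterated extensions of \cite{dp} and \cite{jz}, where $p_{ij}$ involves only $x_1,\dots,x_{i-1}$ for $i>j$, are of polynomial type for rapidly increasing degrees.

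\begin{Def}
A vector $u\in\Z^n$ is shallow if $v(u)\geq-1$ for all $v\in\s V$, and the forms with $v(u)=-1$ span a space of dimension at most $2$ over $\K$. A resonance is a shallow vector in $\Sigma\cap\Gamma$.
\end{Def}

For $S=\N^n$, a vector is shallow when its coordinates are at least $-1$ and at most two of them are negative. So in polynomial type there are finitely many shallow vectors of negative degree, and they do not depend on the $q_{ij}$.

\begin{Rem}\label{ex}\rm
The following algebras have no resonance when $q^2\neq1$.

(1) The algebra $F_q(N)$ of \cite{jz}, with $\deg z_i=\deg z_i^*=N-i$. Let $w_i$ be the exponent of $z_iz_i^*$. Then $\Sigma$ is generated by the $w_l-w_i$ with $l>i$, and these are its only shallow vectors. The monomial with exponent $w_l-w_i$ commutes with $z_i$ up to the factor $q^{\pm2}$.

(2) The algebra $xy-qyx=z$, $yz-qzy=x$, $zx-qxz=y$. The shallow vectors of $\Sigma$ are the permutations of $(-1,-1,1)$, and the factor is again $q^{\pm2}$. This presentation is not an iterated Ore extension.
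\end{Rem}

Finally, fix a total order on the group $\Z^n$ refining $\deg$. For $0\neq a\in A$ let $\ell(a)$ be the largest exponent in the symbol $\bar a\in R$. The map $\ell$ extends to a homomorphism $D^*\to\Z^n$. Put
\begin{equation}
\Gamma_A=\ell(Z(D)^*).
\end{equation}
A fraction $g^{-1}f$ is central exactly when $fag=gaf$ for all $a\in A$. Comparison of leading terms in this identity shows that $\Gamma_A\subset\Gamma$.

\section{The obstruction bracket and its poles}
\label{3}

In this section we are in the torsion case. Let $\s A$ be an algebra with a central non-zero-divisor $t$ such that $\s A/t\s A=R$. Call $a\in\s A$ {\em $r$-central} if $[a,\s A]\subset t^r\s A$. Then $t^{-r}\ad a$ is a derivation of $\s A$, and it induces a derivation $\delta_a$ of $R$. Consider the condition
\[
(L_r)\qquad\text{every $z\in Z$ has an $r$-central lift $\hat z\in\s A$.}
\]
It always holds for $r=1$.

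\begin{Prop}\label{key}
Assume $(L_r)$. The bracket $\{z,z'\}=\delta_{\hat z}(z')$ on $Z$ does not depend on the lifts. There are alternating bilinear forms $\pi_u$ on $\K^n$, almost all zero, such that
\begin{equation}\label{br}
\{x^\gamma,x^{\gamma'}\}=\sum_{u\in\Gamma}\pi_u(\gamma,\gamma')\,x^ux^\gamma x^{\gamma'}\qquad(\gamma,\gamma'\in\Gamma\cap S).
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(a)] $(L_{r+1})$ holds if and only if all $\pi_u$ vanish. In that case every $r$-central element becomes $(r+1)$-central after adding an element of $t^r\s A$.
\item[(b)] If $\pi_u\neq0$, then $u$ is shallow. If moreover $u\notin S$, then $\pi_u(u,\cdot)\neq0$.
\end{enumerate}
\end{Prop}

The generators of $Z$ have degrees that grow with the orders of the $q_{ij}$. An arbitrary biderivation of $Z$ may therefore have very negative weights $u$. Part (b) says that this one does not.

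The proof uses a description of the derivations of $R$. For $S=\N^n$ it goes back to Alev and Chamarie \cite{ac}. For a linear form $\theta$ on $\K^n$, let $\partial_\theta$ be the derivation $x^s\mapsto\theta(s)x^s$.

\begin{Lem}\label{der}
Every derivation of $R$ is a finite sum
\[
\ad y+\sum_{w\in\Gamma}x^w\partial_{\theta_w},
\]
where $y\in R$ involves only exponents that are weights of the derivation. If $\theta_w\neq0$ and $v(w)<0$ for some $v\in\s V$, then $v(w)=-1$ and $\theta_w\in\K v$.
\end{Lem}

\pf The derivation extends to $T$. It is a finite sum of homogeneous derivations, each of which preserves $R$. So let $\delta(x^s)=f(s)x^wx^s$ with $f\neq0$. The Leibniz rule reads
\[
f(s+s')=f(s)+\chi(s,w)f(s').
\]
If $w\in\Gamma$, then $f$ is additive. If $w\notin\Gamma$, the symmetry of the left side gives $f=c(1-\chi(\cdot,w))$ for a constant $c$, that is, $\delta=c\ad x^w$. In both cases the zeros of $f$ form a subgroup.

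Suppose $v(w)<0$. Since $\delta$ preserves $R$, the function $f$ vanishes at every $s\in S$ with $v(s)<-v(w)$. Hence it vanishes on $\ker v$. It cannot also vanish at a point with $v=1$, so $v(w)=-1$. If $w\notin\Gamma$, then $f(w)=0$ as well. This is impossible, because $w$ and $\ker v$ generate $\Z^n$. Thus $w\notin\Gamma$ implies $w\in S$. \qed

\medskip

\noindent{\em Proof of Proposition~\ref{key}:} The element $\{z,z'\}$ is the class of $t^{-r}[\hat z,\hat z']$. It does not depend on $\hat z'$, and by antisymmetry it does not depend on $\hat z$. It lies in $Z$, because derivations preserve the center. The bracket is alternating and is a derivation in each argument. So the quotient of $\{x^\gamma,x^{\gamma'}\}$ by $x^\gamma x^{\gamma'}$ is biadditive, and this gives (\ref{br}). Comparing with Lemma~\ref{der} we get, for $z=x^\gamma$,
\begin{equation}\label{dz}
\delta_{\hat z}=\ad y+\sum_ux^ux^\gamma\,\partial_{\pi_u(\gamma,\cdot)},\qquad y\in R.
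\end{equation}

Suppose that the bracket vanishes, and let $a$ be $r$-central. Then $\delta_a$ kills $Z$, so $\delta_a=\ad y$ by the lemma. If $\hat y$ lifts $y$, then $a-t^r\hat y$ is $(r+1)$-central. The converse in (a) is clear.

Now let $\pi_u\neq0$ and $v(u)<0$. The $\gamma\in\Gamma\cap S$ with $v(\gamma)=0$ span the hyperplane $W=\ker v$ of $\K^n$. The radical of a non-zero alternating form contains no hyperplane, so $\pi_u(\gamma,\cdot)\neq0$ for one of these $\gamma$. Lemma~\ref{der} and (\ref{dz}) give $v(u)=v(u+\gamma)=-1$. They also give $\pi_u(\gamma,\cdot)\in\K v$ for all these $\gamma$.

Thus $\pi_u$ vanishes on $W\times W$, which means that it is divisible by $v$ in the exterior algebra. A non-zero $2$-form is divisible by at most two independent linear forms, so $u$ is shallow. Finally $\K^n=W\oplus\K u$, so $\pi_u(u,\cdot)=0$ would force $\pi_u=0$. \qed

\section{the center and the degree at a root of unity}
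\label{4}

\begin{Thm}\label{main}
Let $A$ be a quantized space in the torsion case. The following are equivalent.
\begin{enumerate}
\item[(i)] $\gr Z(A)=Z(R)$.
\item[(ii)] Every resonance lies in the span of $\Gamma_A$ in $\K^n$.
\end{enumerate}
They imply that $A$ is a finite module over its center and has the same degree as $R$. In characteristic $0$ they hold if and only if $A$ satisfies a polynomial identity.

In particular, a quantized space without resonances is finite over its center, of degree $[\Z^n:\Gamma]^{1/2}$.
\end{Thm}

\pf We apply Section~\ref{3} to the Rees algebra $\s A=\bigoplus A_dt^d$. For $a\in A_d$, the element $at^d$ is $r$-central when
\[
\deg[a,b]\leq d+\deg b-r\qquad\text{for all }b\in A.
\]
As $A$ is finitely generated, this forces $a$ to be central once $r$ is large compared with $d$. So (i) holds if and only if $(L_r)$ holds for all $r$.

We first check that the weights of the brackets lie in $\Sigma$. Let $F_s$ be the span of the $b_{s+u}$ with $u\in\Sigma\cup\{0\}$. By (\ref{sigma}) we have $F_sF_{s'}\subset F_{s+s'}$. Suppose that each central $x^\gamma$ has an $r$-central lift coming from $F_\gamma$, as is the case for $r=1$. The corresponding derivation of $R$ has its weights in $\gamma+\Sigma$. Hence $\pi_u=0$ for $u\notin\Sigma$. If the bracket vanishes, the correction $\hat y$ in the proof of Proposition~\ref{key} can be taken in $F_\gamma$. So the supposition persists as long as $(L_r)$ does.

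If (i) holds, then $\Gamma_A=\Gamma$ and (ii) follows. Suppose that (i) fails, and let $r$ be maximal with $(L_r)$. Let $u$ be the largest vector with $\pi_u\neq0$. It has negative degree, so $u\notin S$. By Proposition~\ref{key} it is a resonance, and $\pi_u(u,\cdot)\neq0$.

Let $c=g^{-1}f$ be a non-zero central element of $D$. For every $a\in A$ we have $[a,f]=[a,g]c$. Passing to symbols, we find that every $\delta_{\hat z}$ kills $\bar c=\bar g^{-1}\bar f$. This fraction is central, so $\bar c=z_1/z_2$ with $z_1,z_2\in Z$, and
\[
z_2\{x^\gamma,z_1\}-z_1\{x^\gamma,z_2\}=0.
\]
The coefficient of the highest possible monomial on the left is a non-zero multiple of $\pi_u(\gamma,\ell(c))$. So $\Gamma_A$ lies in the radical of $\pi_u$. Since $u$ does not, (ii) fails.

Assume (i). Lifts of generators of the $Z$-module $R$ generate $A$ over $Z(A)$. The rank is now found as in \cite{dp}. Let $M$ be the $Z(A)$-span of elements $b_s$ whose indices represent $\Z^n/\Gamma$. It is free, and $\gr(A/M)$ is a torsion $Z$-module. Passing to the associated graded module preserves dimension, so $A/M$ is a torsion module. Thus $A$ has rank $[\Z^n:\Gamma]$.

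Finally, let $A$ satisfy a polynomial identity in characteristic $0$, and assume $(L_r)$. By Posner's theorem $A$ has finite rank over $Z(A)$. So the powers of a lift of a homogeneous $z'\in Z$ are linearly dependent over $Z(A)$. The terms of highest degree in such a relation show that $z'$ is algebraic over $\gr Z(A)$. The derivation $\{z,\cdot\}$ kills $\gr Z(A)$, and therefore kills $z'$. Hence $(L_{r+1})$ holds, and (i) follows by induction. \qed

\medskip

By Remark~\ref{ex}, this covers $F_q(N)$ at every root of unity other than $\pm1$. In general the central element with symbol $x_i^m$ has terms of lower order, so it need not be a power of the generator.

\begin{Rem}\rm
The list of resonances cannot be shortened. Let $S=\N^n$ in characteristic $0$, and let $u=\beta-e_i-e_j\in\Gamma$ have negative degree, with $\beta\in\N^n$, $i\neq j$ and $u_i=-1$. Adjoin $x_i$ to the commutative polynomial ring in the other variables by means of the derivation $x^\beta\partial/\partial x_j$. The result is graded by $\Z^n/\Z u$, so it may be twisted by a cocycle with commutator $\chi$. This gives a quantized space with $\gr A=R$ and $\pi_u\neq0$. It satisfies no polynomial identity. The case $q=1$ of (\ref{weyl}) is the simplest instance.

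In positive characteristic a resonant algebra can satisfy a polynomial identity although (i) fails. We do not know whether it always satisfies one. For commutative $R$ this question is discussed in \cite{et}.
\end{Rem}

\section{Generic parameters}
\label{5}

In this section all quantized spaces are of polynomial type, and the $q_{ij}$ need not be roots of unity.

\begin{Lem}\label{trdeg}
The transcendence degree of $Z(D)$ over $\K$ equals the rank of $\Gamma_A$.
\end{Lem}

\pf Central elements with independent leading exponents are algebraically independent. Conversely, let $c_1,\dots,c_d\in Z(D)$ be algebraically independent. Choose $0\neq a\in A$ with all $ac_i\in A$. Let $V_N$ be the space of polynomials of degree at most $N$ in the $c_i$. Then $a^NV_N\subset A_{CN}$ for a constant $C$. So $\ell$ takes $\binom{N+d}{d}$ different values on $V_N$. They lie in $\Gamma_A$ and in a ball of radius $O(N)$. Hence $d\leq\rank\Gamma_A$. \qed

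\medskip

We shall use the Nakayama automorphism. The Rees algebra of $A$ is a Noetherian connected graded Artin--Schelter regular algebra, since its quotient $R$ by the central element $t$ is one. We need three known facts about its Nakayama automorphism (\cite{bz}, \cite{rrz}). It is graded and fixes the center pointwise. It induces the Nakayama automorphism of $R$. The latter is conjugation by $x^{\mathbf 1}=x_1\cdots x_n$ or by its inverse, according to convention. Consequently $A$ has a filtered automorphism $\nu$ such that
\begin{equation}\label{nak}
\nu|_{Z(A)}=\operatorname{id},\qquad(\gr\nu)(a)=(x^{\mathbf 1})^{-1}a\,x^{\mathbf 1}.
\end{equation}

\begin{Lem}\label{lift}
Let $\Lambda\subset\K$ be a subring containing the $q_{ij}$ and the coefficients of the $p_{ij}$. Consider a set of homomorphisms from $\Lambda$ to algebraically closed fields, whose kernels have zero intersection. Suppose that the corresponding specializations of $A$ are in the torsion case and satisfy {\rm(i)} of Theorem~\ref{main}. Then $\gr Z(A)=Z(R)$ and $\Gamma_A=\Gamma$.
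\end{Lem}

\pf A finite system of polynomial equations over $\Lambda$ that is solvable in all the specializations is solvable in $\K$. Indeed, otherwise its ideal would contain a non-zero element of $\Lambda$.

For $\gamma\in\Gamma\cap\N^n$, the existence of a central element with symbol $x^\gamma$ is such a system. This proves the first claim.

Now let $\gamma\in\Gamma$, and choose $N\geq0$ with $\gamma+N{\mathbf 1}\in\N^n$. We seek $f,g\in A$ with symbols $x^{\gamma+N{\mathbf 1}}$ and $x^{N{\mathbf 1}}$, such that $fag=gaf$ for $a=1,x_1,\dots,x_n$. Then $g^{-1}f$ is central with leading exponent $\gamma$. This is again a finite system, so it suffices to solve it in each specialization $A'$.

Form the Ore extension $B=A'[y;\nu]$, with $\nu$ as in (\ref{nak}) for $A'$. It is a quantized space in the torsion case. It is graded by the powers of $y$, so we may take its set $\Sigma$ inside $\Z^n\times\{0\}$. The center of $A'$ is central in $B$, and its leading exponents generate a subgroup of $\Z^n$ whose index is invertible in the field. So $B$ satisfies (ii) of Theorem~\ref{main}, and hence (i).

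By (\ref{nak}), the monomials $x^{\gamma+N{\mathbf 1}}y^N$ and $x^{N{\mathbf 1}}y^N$ are central in $\gr B$. They therefore lift to central elements of $B$. Taking the components of degree $N$ in $y$, we may assume that the lifts are $fy^N$ and $gy^N$ with $f,g\in A'$. These $f$ and $g$ solve the system. \qed

\begin{Thm}\label{gen}
Let $A$ be of polynomial type and without resonances. Then $\gr Z(A)=Z(R)$, and the transcendence degree of $Z(D)$ is $\rank\Gamma$.
\end{Thm}

\pf For each of the finitely many shallow $u\in\Sigma$, choose an index $l$ with $\chi(u,e_l)\neq1$. Let $\Lambda$ be the ring generated by the structure constants and the elements $(\chi(u,e_l)-1)^{-1}$. Its maximal ideals have finite residue fields and zero intersection. The corresponding specializations are in the torsion case and have no resonances. Now apply Theorem~\ref{main} and the two lemmas. \qed

\medskip

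We turn to the families (\ref{rel}), with resonances allowed. Let $H=(h_{ij})$ be a skew-symmetric integral matrix. Let $A$ be a $\C[q,q^{-1}]$-algebra with the relations (\ref{rel}), where $\deg p_{ij}<\deg x_ix_j$ for some positive degrees of the generators. Assume that the ordered monomials form a basis. Write $A_\varepsilon$ for the specialization at $q=\varepsilon$, and $D$ for the division algebra of $A$ over $\K=\overline{\C(q)}$.

\begin{Thm}\label{family}
The following are equivalent.
\begin{enumerate}
\item $A_\varepsilon$ satisfies a polynomial identity for infinitely many roots of unity $\varepsilon$.
\item $Z(D)$ has transcendence degree $n-\rank H$ over $\K$.
\item For all but finitely many roots of unity $\varepsilon$, the algebra $A_\varepsilon$ is finite over its center, $\gr Z(A_\varepsilon)=Z(\gr A_\varepsilon)$, and $A_\varepsilon$ has the degree of $\gr A_\varepsilon$.
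\end{enumerate}
They hold whenever $\ker H$ contains no shallow vector of $\Sigma$, and in particular whenever $\det H\neq0$.
\end{Thm}

\pf Over $\K$ we have $\Gamma=\ker H$. So (1) implies (2) by Theorem~\ref{main} and Lemmas~\ref{lift} and~\ref{trdeg}. Clearly (3) implies (1), and the last sentence follows from Theorem~\ref{gen}.

Assume (2). By Lemma~\ref{trdeg} there are central fractions $g_i^{-1}f_i$ whose leading exponents form a basis of $\ker H\otimes{\mathbb Q}$. Their coefficients lie in a finite extension of $\C(q)$. For all but finitely many $\varepsilon$, they specialize to central fractions with the same leading exponents.

Next, let $u$ be a shallow vector of negative degree with $Hu\neq0$. Then $x^u$ is central at $\varepsilon$ only if the order of $\varepsilon$ divides all coordinates of $Hu$. Since there are finitely many such $u$, this excludes finitely many more $\varepsilon$. For the remaining ones every resonance lies in $\ker H$. So (ii) of Theorem~\ref{main} holds, and (3) follows. \qed

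\medskip

The implication from (1) to (2) resembles Di Vizio's theorem \cite{dv} that a linear $q$-difference equation which is trivial at almost all roots of unity has rational solutions.

The center of $A_\varepsilon$ carries the Poisson bracket $\lim_{q\to\varepsilon}[\hat z,\hat z']/(q-\varepsilon)$ of \cite{dp}. The dimension formula of De Concini, Kac and Procesi now follows for the generic representations.

\begin{Prop}
Suppose that the conditions of Theorem~\ref{family} hold. For all but finitely many roots of unity $\varepsilon$, the generic symplectic leaves $\s O$ of $Z(A_\varepsilon)$ have dimension $\rank H$ and are open in the fibers of a rational map. If the order $m$ of $\varepsilon$ is also prime to the non-zero elementary divisors of $H$, the generic irreducible representations have dimension $m^{\frac12\dim\s O}$.
\end{Prop}

\pf Let $z_i$ be central with symbol $x_i^m$. Up to terms of lower degree, $\{z_i,z_j\}=\varepsilon^{-1}m^2h_{ij}z_iz_j$. So the generic rank of the bracket is at least $\rank H$. The specializations of the fractions $g_i^{-1}f_i$ above have central lifts, so they are Casimir functions. They are algebraically independent, and there are $n-\rank H$ of them. This gives the first claim. Under the condition on $m$, the index $[\Z^n:\Gamma]$ at $\varepsilon$ is $m^{\rank H}$, which gives the second. \qed

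\section{the elliptic algebras of Feigin and Odesskii}
\label{6}

Let $1\leq k<n-1$ with $k$ prime to $n$. (For $k=n-1$ the algebra is commutative.) Let $k'$ be the inverse of $k$ modulo $n$, and put
\[
d=\gcd(n,k+1)=\gcd(n,k'+1).
\]
Let $E=\C/(\Z+\Z\eta)$, $e(z)=\exp(2\pi\sqrt{-1}z)$ and $t=e(\eta/n)$. Up to a common factor, the standard theta functions of order $n$ are
\[
\theta_a(z)=e\Big(az+\frac a{2n}+\frac{a(a-n)}{2n}\eta\Big)\,\vartheta\big(e(nz)t^{na}\big)\qquad(a\in\Z/n),
\]
where $\vartheta(w)=\prod_{l\geq0}(1-t^{n^2l}w)(1-t^{n^2(l+1)}w^{-1})$. For $n\tau\neq0$ in $E$, the algebra $Q=Q_{n,k}(E,\tau)$ has generators $x_i$, $i\in\Z/n$, and relations
\begin{equation}\label{fo}
\sum_{r\in\Z/n}\frac{\theta_{j-i+(k-1)r}(0)}{\theta_{j-i-r}(-\tau)\,\theta_{kr}(\tau)}\,x_{j-r}x_{i+r}=0\qquad(i,j\in\Z/n).
\end{equation}
It is graded by $\Z\times\Z/n$, with $x_i$ in degree $(1,i)$. The shift $x_i\mapsto x_{i+1}$ is an automorphism. A point of finite order on an elliptic curve is represented by a rational $\tau$ for a suitable choice of $\eta$.

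\begin{Thm}\label{ell}
{\rm(a)} Let $\tau\in{\mathbb Q}$, and suppose that $n\tau$ has order $m\geq4$ modulo $\Z$. For all $\eta$ outside a countable set, $Q$ is a Noetherian domain with the Hilbert series of a polynomial ring in $n$ variables, and it is finite over its center. Its degree is that of the quasipolynomial algebra {\rm(\ref{cusp})} below. If the order of $\tau$ is prime to $n$, the degree is $m^{(n-d)/2}$.

{\rm(b)} For $(\tau,\eta)$ outside a countable union of proper analytic subsets, the center of $Q$ is a polynomial ring in $d$ elements of degree $n/d$. For every $\eta$ and every $\tau$ of infinite order there are at least $d$ linearly independent central elements of that degree.
\end{Thm}

Two known results will be used.
\begin{enumerate}
\item[(F1)] If $\tau$ has infinite order, $Q$ has the Hilbert series of a polynomial ring in $n$ variables \cite{cks1}.
\item[(F2)] There are a finite morphism $\Phi:E^g\to{\mathbb P}^{n-1}$, for some $g\geq1$, and a translation $\sigma$ of $E^g$ with first component $(k+1-n)\tau$, with the following property (\cite{of}, \cite{cks2}). For each $z\in E^g$, the points $P_j=\Phi(\sigma^{-j}z)$ define a point module. That is, there is a $Q$-module with basis $v_0,v_1,\dots$ on which a linear form $x$ acts by $xv_j=x(P_j)v_{j+1}$.
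\end{enumerate}
The proof of the theorem is preceded by a description of the limit $t\to0$ and by four lemmas.

\subsection{The limit at the cusp}

The description of $Q$ as a deformation of a quasipolynomial algebra, and the weights $u_i$ below, are familiar from the work of Matviichuk, Pym and Schedler \cite{mps}. We compute what is needed.

Put $q=e(\tau)$, and let $[y]\in\{0,\dots,n-1\}$ be the residue of $y$ modulo $n$. With $a=[j-i-r]$ and $b=[kr]$, the coefficient in (\ref{fo}) is
\begin{equation}\label{coef}
q^{a-b}\,t^{ab}\,\frac{\vartheta(t^{n(a+b)})}{\vartheta(q^{-n}t^{na})\,\vartheta(q^nt^{nb})}.
\end{equation}
It is zero if $a+b\in\{0,n\}$. Otherwise, for $q^n\neq1$, it is holomorphic at $t=0$. Its order there is $ab$ if $a+b<n$, and $(n-a)(n-b)$ if $a+b>n$. So at $t=0$ only the terms $r=0$ and $r=j-i$ remain, and the relations become
\begin{equation}\label{cusp}
x_ix_j=q^{h_{ij}}x_jx_i,\qquad h_{ij}=[j-i]+[k(j-i)]-n\qquad(i\neq j).
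\end{equation}

Put
\begin{equation}
u_i=e_{i+1}+e_{i+k'}-e_i-e_{i+k'+1}.
\end{equation}
If $\rho$ is the cyclic shift, then $u_i=-(1-\rho)(1-\rho^{k'})e_i$. As $k'$ is prime to $n$, the $u_i$ span the hyperplane of $\C^n$ on which the coordinates sum to zero.

Let $h$ be the alternating form with matrix $(h_{ij})$. Then
\begin{equation}\label{hu}
h(\gamma,u_i)=n(\gamma_{i+k'+1}-\gamma_i).
\end{equation}
To see this, write $h_{ij}=\psi(j-i)+\psi(k(j-i))$, where $\psi(0)=0$ and $\psi(y)=[y]-n/2$ otherwise. Then apply the identity
\[
\psi(y+1)-\psi(y)=1-\tfrac n2(\delta_{y,0}+\delta_{y,-1})
\]
to both summands. Also $h(\cdot,{\mathbf 1})=0$, because $\psi$ is odd. So $\ker h$ consists of the vectors that are constant on the residue classes modulo $d$.

Fix $\tau_0\in{\mathbb Q}$ such that $n\tau_0$ has order $m\geq4$. Let $R$ be the algebra (\ref{cusp}) at $q=e(\tau_0)$. By (\ref{hu}),
\begin{equation}\label{cong}
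\gamma\in\Gamma\quad\Longrightarrow\quad\gamma_i\equiv\gamma_{i+d}\pmod m\quad\text{for all }i.
\end{equation}

Write $\tau=\tau_0+s$, and let $O$ be the ring of germs of holomorphic functions of $(s,t)$ at the origin. The relations define a graded $O$-algebra $Q_O$. By Nakayama's lemma the ordered monomials span it. By (F1), their number in each degree is the generic rank. So they form a basis.

For $\varphi\in t\C[[t]]$, the substitution $s=\varphi(t)$ therefore gives a free $\C[[t]]$-algebra $\s A_\varphi$ with $\s A_\varphi/t\s A_\varphi=R$. Section~\ref{3} applies to it.

\subsection{Lifting the center}

\begin{Lem}\label{only0}
If $\s A_\varphi$ satisfies $(L_r)$, then $\pi_u=0$ for all $u\neq0$.
\end{Lem}

\pf Let $\pi_u\neq0$. The bracket respects the grading, so $u$ has degree zero in $\Z\times\Z/n$. Since $u$ is shallow, its coordinates lie between $-1$ and $2$. As $m\geq4$, it follows from (\ref{cong}) that $u$ is constant on the classes modulo $d$. These classes have $n/d\geq2$ elements, and $u$ has at most two negative coordinates. So if $u\neq0$, then $n=2d$ and
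\[
u=e_a+e_{a+d}-e_b-e_{b+d},\qquad a\not\equiv b\pmod d.
\]
But the degree $2(a-b)$ of this vector in $\Z/n$ is not zero. \qed

\begin{Lem}\label{prop}
If $\s A_\varphi$ satisfies $(L_r)$, then $\pi_0$ is a multiple of $h$.
\end{Lem}

\pf Using the ordered monomials, write the product of $\s A_\varphi$ as $ab+t\mu_1(a,b)+\cdots$. Fix $i$, and put $j=i+k'+1$ and $\beta=e_{i+1}+e_{i+k'}$. Then $j\neq i$, and $\beta$ involves neither $i$ nor $j$. Let $\mu$ be the component of weight $u_i$ of $\mu_1$. It is a Hochschild cocycle of $R$.

By (\ref{coef}), the relation with indices $(i,j)$ contains $x_{i+1}x_{i+k'}$ with a coefficient of order exactly $1$ in $t$. The only other monomial whose coefficient can have that order is $x_{i-1}x_{i-k'}$, and it has a different exponent. Hence
\begin{equation}\label{mu}
\mu(x_i,x_j)-q_{ij}\mu(x_j,x_i)=c\,x^\beta,\qquad c\neq0,
\end{equation}
where $q_{ij}=e(\tau_0)^{h_{ij}}$.

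Let $l\neq i,j$, let $z=x_l^N$ be central in $R$ with $N>0$, and put $\theta=\pi_0(Ne_l,\cdot)$. By (\ref{dz}) and Lemma~\ref{only0}, the derivation $t^{-r}\ad\hat z-\ad\hat y$ of $\s A_\varphi$ has the form $\delta_0+t\delta_1+\cdots$ with $\delta_0=z\partial_\theta$. The Leibniz rule in order $t$ is
\begin{equation}\label{leib}
\delta_0\mu_1(a,b)-\mu_1(\delta_0a,b)-\mu_1(a,\delta_0b)=\delta_1(a)b+a\delta_1(b)-\delta_1(ab).
\end{equation}

Let $\{a,b\}=\{x_i,x_j\}$. The cocycle $\mu$ vanishes on any pair of monomials whose product is not divisible by $x_ix_j$. So the cocycle identity gives
\[
\mu(a,zb)=\mu(za,b)=z\mu(a,b)+\mu(z,ab).
\]
Take (\ref{leib}) for $(x_i,x_j)$, subtract $q_{ij}$ times (\ref{leib}) for $(x_j,x_i)$, and extract the coefficient of $zx^\beta$. The right side contributes nothing, since it lies in the ideal generated by $x_i$ and $x_j$. By (\ref{mu}), the left side contributes
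\[
c\,\big(\theta(\beta)-\theta(e_i)-\theta(e_j)\big)=c\,\theta(u_i).
\]

Thus $\pi_0(e_l,u_i)=0$ for $l\neq i,j$. Together with $\pi_0(u_i,u_i)=0$ this yields
\[
\pi_0(\gamma,u_i)=c_i(\gamma_{i+k'+1}-\gamma_i)
\]
for a constant $c_i$. The bracket is invariant under the cyclic shift, so $c_i=c_0$ for all $i$. By (\ref{hu}), the radical of the alternating form $\pi_0-(c_0/n)h$ contains a hyperplane. So this form is zero. \qed

\begin{Lem}\label{arc}
There is $\varphi\in t\C[[t]]$ such that the center of $\s A_\varphi$ maps onto the center of $R$.
\end{Lem}

\pf Suppose that $\s A_\varphi$ satisfies $(L_r)$. Adding $ct^r$ to $\varphi$ leaves the product unchanged modulo $t^r$, so it preserves $(L_r)$. Modulo $t^{r+1}$, it adds $ct^r$ times the $s$-derivative of the product of (\ref{cusp}). This adds $2\pi\sqrt{-1}\,c\,h$ to $\pi_0$. By Lemmas~\ref{only0} and~\ref{prop} we can choose $c$ so that the bracket vanishes. Then $(L_{r+1})$ holds.

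In the limit we obtain $\varphi$ such that $(L_r)$ holds for all $r$. The successive corrections of a homogeneous lift given by Proposition~\ref{key}(a) converge $t$-adically to a central element. \qed

\medskip

The next lemma will serve to identify $\varphi$.

\begin{Lem}\label{nonpi}
If $\tau$ has infinite order, $Q$ satisfies no polynomial identity.
\end{Lem}

\pf In (F2) the translation $\sigma$ has infinite order and $\Phi$ is finite. So $\Phi\sigma^j\neq\Phi$ for $j\neq0$, and for very general $z$ the points $P_j$ are distinct.

Let $N\geq1$. For $0\leq a,b<N$ choose a linear form $\lambda_{ab}$ which is non-zero at $P_{aN+b}$ and, if $a\neq b$, vanishes at $P_{bN+b}$. Put $y_a=\lambda_{a,N-1}\cdots\lambda_{a,0}$. Then $y_av_{bN}\neq0$ exactly when $a=b$. Among all orderings of the product of the $y_a$, only $y_{N-1}\cdots y_0$ fails to kill $v_0$. So $Q$ has no multilinear identity of degree $N$. \qed

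\medskip

\noindent{\em Proof of Theorem~\ref{ell}:} Let $\varphi$ be as in Lemma~\ref{arc}. Let $\Omega=\bigcup_e\C((t^{1/e}))$, an algebraically closed field, and put $Q_\Omega=\s A_\varphi\otimes_{\C[[t]]}\Omega$. This algebra is a domain, because $R$ is one. By Nakayama's lemma in each degree, its center is finitely generated and it is a finite module over its center. The Hilbert series of $Q_\Omega$ and of its center are those of $R$ and $Z$. Hence $Q_\Omega$ has the same degree $N_0$ as $R$.

We show first that $\varphi$ converges. The standard identity of degree $2N_0$ holds in $Q_\Omega$. It does not hold in $Q_O$, because it fails in (\ref{cusp}) when $q$ is not a root of unity. So one of its values on ordered monomials has a coefficient $0\neq f\in O$, and $f(\varphi(t),t)=0$. By the Newton--Puiseux theorem, $\varphi$ is holomorphic near $0$.

Let $K_0$ be the field generated over ${\mathbb Q}$ by the coefficients (\ref{coef}), viewed as functions of $t$ along $\tau=\tau_0+\varphi(t)$. It is countable. So for $t_0$ outside a countable set, evaluation at $t_0$ embeds $K_0$ in $\C$. This embedding extends to an isomorphism $\Omega\to\C$, because both fields are algebraically closed and have the same transcendence degree over $K_0$. Thus
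\begin{equation}\label{transfer}
\text{the algebra $Q$ at $(\tau_0+\varphi(t_0),t_0)$ is isomorphic to $Q_\Omega$ as a graded ring.}
\end{equation}

By Lemma~\ref{nonpi}, the point $\tau_0+\varphi(t_0)$ has finite order for all these $t_0$. Hence there are integers $a>0$ and $b$ such that $e(\tau_0+\varphi(t))^a=t^{nb}$ for uncountably many $t$, and therefore identically. Letting $t\to0$ gives $b=0$, and then $\varphi=0$.

Now the coefficients are defined on the whole unit disc, and (\ref{transfer}) holds there for all but countably many $t_0$. This proves (a), apart from the last formula. If the order of $\tau_0$ is prime to $n$, it equals $m$. Then (\ref{cong}) gives $\Gamma=\ker h+m\Z^n$, which has index $m^{n-d}$.

For (b), fix $j\geq n/d$. Consider the dimensions of the center of $Q$ in the degrees up to $j$, and those of the subalgebra generated by the central elements of degree $n/d$. They are constant outside a proper analytic subset $Y$ of the parameter space. The rational $\tau_0$ with $m>\max(j,3)$ are dense in ${\mathbb R}$, so one of the lines $\tau=\tau_0$ is not contained in $Y$.

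For this $\tau_0$, (\ref{cong}) shows that the central monomials of $R$ of degree at most $j$ have exponents in $\ker h$. Up to scalars they are the monomials in the $d$ elements $\prod_{l\equiv a\ (d)}x_l$. So in degrees up to $j$, the center of $Q_\Omega$ is freely generated by $d$ elements of degree $n/d$. By (\ref{transfer}) the same is true at a point outside $Y$, and hence at all such points. Letting $j$ vary proves the first claim of (b).

By (F1), each homogeneous component of $Q$ forms a vector bundle near a point where $\tau$ has infinite order. The central elements of degree $n/d$ are the kernel of a map between such bundles. The second claim follows by semicontinuity. \qed

\begin{Rem}\rm
We expect that no curve has to be excluded in Theorem~\ref{ell}(a), but the argument at the cusp does not show this. The condition $m\geq4$ enters only through Lemma~\ref{only0}.
\end{Rem}

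\end{document}
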